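\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\e}{\epsilon}
\newcommand{\G}{\Gamma}
\newcommand{\DD}{\mathcal D}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\stmt}[1]{\par\medskip{\bf #1}.}
\newcommand{\pf}{\par\smallskip{\it Proof}. }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE SIMPLICITY OF\\ LIE COLOR ALGEBRAS OF WEYL TYPE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
{\bf Abstract.} Let $A$ be a unital color-commutative algebra over a field of
characteristic not 2, graded $D$-simple for a nonzero graded space $D$ of
color-commuting color-derivations. Su, Zhao and Zhu found an $A$-basis of the
operator algebra $A[D]$, computed $[A[D],A[D]]$, and proved that its quotient by
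the color center of $A[D]$ is a simple Lie color algebra, with one exception. We
give a short self-contained proof of these results in the same generality. The
basis and the derived algebra both come from one operator, which differentiates
leading terms with respect to a chosen derivation. Simplicity is then proved
directly, without the color version of Herstein's theorem.}

\sect{\S1 Introduction}

We begin by fixing the terminology. Throughout, $F$ is a field of characteristic
not 2, $\G$ is an abelian group, and $\e:\G\times\G\to F^*$ is a homomorphism in
each variable with $\e(\lambda,\mu)\e(\mu,\lambda)=1$. An element $\lambda\in\G$
is {\it even} or {\it odd} according as $\e(\lambda,\lambda)$ is $1$ or $-1$. For
a $\G$-graded space $V$, let $H(V)$ be its set of homogeneous elements. The
degree $\bar x$ of $x\in H(V)$ is its {\it color}, and $\e(x,y)$ stands for
$\e(\bar x,\bar y)$. Subspaces are $F$-subspaces, and products and brackets of
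subspaces are $F$-spans.

A graded associative algebra is a {\it Lie color algebra} under the bracket
$[x,y]=xy-\e(x,y)yx$. For homogeneous $x,y,z$, expansion gives
$[x,y]=-\e(x,y)[y,x]$ and
\begin{align}
[x,yz]&=[x,y]z+\e(x,y)\,y[x,z],\tag{1.1}\\
[xy,z]&=[x,yz]+\e(x,y)\e(x,z)\,[y,zx],\tag{1.2}\\
[[x,y],z]&=[x,[y,z]]-\e(x,y)\,[y,[x,z]].\tag{1.3}
\end{align}
A Lie color algebra is {\it simple} if it is nonabelian and has no graded ideals
other than $0$ and itself.

Let $A$ be a unital graded associative algebra with $[A,A]=0$. We identify each
$a\in A$ with left multiplication by $a$. A homogeneous operator $\partial$ on
$A$ is a {\it color-derivation} if $[\partial,a]=\partial(a)$ for all $a\in A$,
and ${\rm Der}^\e(A)$ is the span of these operators. Let $D\ne0$ be a graded
subspace of ${\rm Der}^\e(A)$ with $[D,D]=0$. We assume that $A$ is {\it graded
$D$-simple}: its only graded $D$-stable ideals are $0$ and $A$. The {\it algebra
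of Weyl type} $A[D]$ is the algebra of operators generated by $A$ and $D$. Put
$$
R=A[D],\qquad W=[R,R],\qquad F_1=\{a\in A\mid D(a)=0\}.
$$

Passman [P] determined when the Witt type algebra $A\otimes D$ is simple.
Ungraded algebras of Weyl type were treated by Su and Zhao [SZ] under a
faithfulness hypothesis, and by Zhao [Z] in general. In the color case, Su, Zhao
and Zhu [SZZ, Theorems 3.2 and 3.9] showed that $R$ is a free $A$-module,
described $W$, and proved that $W/F_1$ is simple apart from one case. Their
argument uses the full color Leibniz formula, three minimality arguments for
freeness, and an elimination lemma and a binomial computation for $W$. For
simplicity it quotes [ZS, Theorem 2.12], a color version of Herstein's theorem on
the Lie structure of simple rings (see [H], and also [M]).

In this paper these results are proved again (see Theorems 2.2 and 3.4), assuming
only linear algebra over graded division rings. The main point is that a suitable
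sum of maps $x\mapsto a[b,x]$, with $a,b\in A$, acts on leading terms as a
partial derivative. Since it lowers the order of a relation, $R$ is free. Since
its values are sums of commutators, it also determines $[A,R]$, and with it $W$.
Simplicity follows by applying one lemma twice, to an ideal $U$ and to $[U,U]$.

Several ingredients are borrowed. The invertibility statement in Lemma 2.1 is
from [P], and the description of the center is from [SZZ]. Lemma 2.3 is proved by
the classical argument for the density theorem [J]; it replaces the determinant
argument in Claim 6 of the proof of [SZ, Theorem 1.1] and the elimination in
[SZZ, Lemma 3.7]. Lemma 3.1 is Herstein's device [H, Chapter 1], and Lemma 3.3
adapts Claims 2 and 3 of the same proof in [SZ]. All of these are proved below.

\sect{\S2 Associative algebras of Weyl type as free modules}

\stmt{Lemma 2.1} {\it If $x\in R$ and $[x,A]=0$, then $x\in A$. The color center
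$\{x\in R\mid [x,R]=0\}$ is $F_1$, and every nonzero $k\in H(F_1)$ is invertible
in $F_1$.}

\pf We may take $x$ homogeneous. Evaluating $[x,a]=0$ at $1$ gives
$x(a)=\e(x,a)\,a\,x(1)=x(1)a$ for $a\in H(A)$, so $x=x(1)\in A$. Such an element
is color central exactly when $D(x)=[D,x]=0$. Finally, $Ak$ is a nonzero graded
$D$-stable ideal, so $uk=1$ for some $u\in H(A)$. As $ku\in F^*$, the element $k$
is invertible, and $0=\partial(uk)=\partial(u)k$ for $\partial\in H(D)$ shows that
$u\in F_1$. \eop

Thus $F_1$ is a graded division ring. Graded $F_1$-modules therefore have
homogeneous bases, and dimension has its usual properties. Let $F_1[D]$ be the
color-commutative subalgebra of $R$ generated by $F_1$ and $D$. As in [SZZ], put
$$
\DD={\rm Der}^\e(A)\cap F_1[D].
$$
This is a graded $F_1$-module containing $D$, and $[\DD,\DD]=0$. Choose a
homogeneous $F_1$-basis $\{d_i\mid i\in\II\}$ of $\DD$, with $\II$ totally
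ordered. Let $\JJ$ be the set of finitely supported families
$\alpha=(\alpha_i)_{i\in\II}$ of nonnegative integers such that
$$
\alpha_i\le1\ \text{ if $d_i$ is odd},\qquad
\alpha_i\le p-1\ \text{ if ${\rm char}\,F=p>0$}.
$$
Note that a nonzero entry $\alpha_i$ is nonzero in $F$. Write
$|\alpha|=\sum\alpha_i$ for the {\it level} of $\alpha$, write $d^\alpha$ for the
ordered product $\prod d_i^{\alpha_i}$, and let $\delta^{(i)}$ be the $i$-th unit
vector.

Let $R_n$ be the span of the products $ae_1\cdots e_m$ with $a\in A$,
$e_1,\dots,e_m\in\DD$ and $0\le m\le n$. In particular $R_0=A$, and $R_n=0$ for
$n<0$. From $[\DD,A]\subset A$ and (1.1) we get $R_mR_n\subset R_{m+n}$,
$R=\bigcup R_n$ and
\begin{equation}
[A,R_n]\subset R_{n-1}.\tag{2.1}
\end{equation}
If $d\in H(\DD)$ is odd, then $d^2=\frac12[d,d]=0$. If $d$ is even, then
$d^n(ab)=\sum_k\binom nk\e(d,a)^kd^{n-k}(a)d^k(b)$ for $a,b\in H(A)$, so that
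$d^p\in\DD$ in characteristic $p$. Hence a product of $n$ of the $d_i$ either is
a scalar multiple of some $d^\alpha$ with $\alpha\in\JJ$, $|\alpha|=n$, or lies
in $R_{n-1}$. By induction,
\begin{equation}
R_n=\sum_{\alpha\in\JJ,\ |\alpha|\le n}Ad^\alpha.\tag{2.2}
\end{equation}

\stmt{Theorem 2.2} {\it The elements $d^\alpha$, $\alpha\in\JJ$, form a basis of
$A[D]$ as a left $A$-module.}

\medskip
The proof rests on two lemmas. Let $\Omega$ be the span of the maps $R\to R$ of
the form $x\mapsto a[b,x]$ with $a,b\in H(A)$. It is a graded left $A$-module.
Each $\Phi\in\Omega$ maps $R_n$ into $R_{n-1}$, and in particular $\DD$ into $A$.
By (1.1) we have $[b,xk]=[b,x]k$ for $k\in F_1$, and $a[b,x]=\e(a,b)[b,ax]$. So
each $\Phi\in\Omega$ is right $F_1$-linear and satisfies
\begin{equation}
\Phi(R)\subset[A,R].\tag{2.3}
\end{equation}

\stmt{Lemma 2.3} {\it Let $S\subset\II$ be finite and $i\in S$. There is
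$\Phi\in H(\Omega)$ with $\Phi(d_i)=1$ and $\Phi(d_j)=0$ for all
$j\in S\setminus\{i\}$.}

\pf For $\partial\in H(D)$, $a,b\in H(A)$ and $d\in\DD$, the relation
$[\partial,d]=0$ gives
$$
\partial(a[b,d])=\partial(a)[b,d]+\e(\partial,a)\,a[\partial(b),d].
$$
So for each $\Phi\in\Omega$ there is $\Phi^\partial\in\Omega$ with
$\Phi^\partial(d)=\partial(\Phi(d))$ for all $d\in\DD$. Put $S'=S\setminus\{i\}$
and
$$
\Omega'=\{\Phi\in\Omega\mid\Phi(d_j)=0\text{ for all }j\in S'\}.
$$
Then $M=\{\Phi(d_i)\mid\Phi\in\Omega'\}$ is a graded $D$-stable ideal of $A$. If
$M\ne0$, then $\Phi(d_i)=1$ for some $\Phi\in\Omega'$, and the component of
$\Phi$ of color $-\bar d_i$ is as required.

Suppose $M=0$. By induction on $|S|$, there are $\Phi_j\in H(\Omega)$ with
$\Phi_j(d_l)=\delta_{jl}$ for $j,l\in S'$ (nothing is needed if $S'$ is empty).
Put $k_j=\Phi_j(d_i)$. Since $\Phi_j^\partial\in\Omega'$, we have
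$\partial(k_j)\in M=0$, so $k_j\in F_1$. For any $\Phi\in\Omega$, the map
$\Phi-\sum_{j\in S'}\Phi(d_j)\Phi_j$ lies in $\Omega'$ and hence kills $d_i$.
This says that $\Phi$ kills the derivation $d=d_i-\sum_{j\in S'}d_jk_j$. Thus
$[A,d]=0$, that is, $d=0$. As $d_jk_j\in F_1d_j$, this contradicts the
independence of our basis. \eop

\stmt{Lemma 2.4} {\it Let $S,i,\Phi$ be as in Lemma 2.3. If $a\in H(A)$ and
$\alpha\in\JJ$ is supported in $S$, then for some $c\in F^*$,
\begin{equation}
\Phi(ad^\alpha)\equiv c\,\alpha_i\,a\,d^{\alpha-\delta^{(i)}}
\pmod{R_{|\alpha|-2}},\tag{2.4}
\end{equation}
where the right-hand side is $0$ if $\alpha_i=0$.}

\pf Write $d^\alpha=d_{j_1}\cdots d_{j_n}$ and $y_s=ad_{j_1}\cdots d_{j_{s-1}}$.
The map $\Phi$ is a sum of maps $x\mapsto u[b,x]$ with $\bar u+\bar b=\bar\Phi$.
Expand $u[b,ad^\alpha]$ by (1.1), and in the $s$-th term move $u$ to the right of
$y_s$. By (2.1) the error lies in $R_{n-2}$. Summing, we obtain
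$$
\Phi(ad^\alpha)\equiv\sum_{s=1}^n\e(\Phi,y_s)\,y_s\,\Phi(d_{j_s})\,
d_{j_{s+1}}\cdots d_{j_n}\pmod{R_{n-2}}.
$$
Only the $\alpha_i$ consecutive terms with $j_s=i$ survive. They are equal,
because $\bar\Phi=-\bar d_i$ and $d_i$ is even whenever $\alpha_i>1$. \eop

{\it Proof of Theorem 2.2}. The $d^\alpha$ span by (2.2). Suppose that
$\sum a_\alpha d^\alpha=0$ is a nontrivial relation whose top level
$n=\max\{|\alpha|\mid a_\alpha\ne0\}$ is as small as possible. We may take the
$a_\alpha$ homogeneous, and clearly $n>0$. Choose $\beta$ and $i$ with
$a_\beta\ne0$, $|\beta|=n$ and $\beta_i>0$, and a finite set $S$ containing the
supports of all $\alpha$ that occur. Applying the map $\Phi$ of Lemma 2.3 gives
$$
\sum_{|\alpha|=n,\ \alpha_i>0}c_\alpha\alpha_i\,a_\alpha\,
d^{\alpha-\delta^{(i)}}\in R_{n-2},\qquad c_\alpha\in F^*.
$$
By (2.2) this is a nontrivial relation of top level $n-1$, a contradiction. \eop

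\sect{\S3 Simplicity of Lie color algebras of Weyl type}

For a graded subspace $U$ of $R$, put $T(U)=\{x\in R\mid[x,R]\subset U\}$.

\stmt{Lemma 3.1} {\it i) $T(U)$ is a graded associative subalgebra of $R$. In
particular, if it contains $A$ and $D$, then $W\subset U$.

ii) If $[W,U]\subset U$, then $[U,U]\subset T(U)$ and $[W,[U,U]]\subset[U,U]$.}

\pf The space $T(U)$ is graded because $U$ is, and it is closed under products by
(1.2). For ii), identity (1.3) gives $[[U,U],R]\subset[U,[U,R]]\subset[U,W]\subset
U$ and $[[U,U],W]\subset[U,[U,W]]\subset[U,U]$. \eop

Let $\JJ'$ be the set of $\alpha\in\JJ$ such that $\alpha+\delta^{(i)}\in\JJ$ for
some $i$. If $\alpha\in\JJ\setminus\JJ'$, then every entry of $\alpha$ is at its
upper bound, which forces $\II$ and $\JJ$ to be finite. So $\JJ'=\JJ$ if $\JJ$ is
infinite. If $\JJ$ is finite, it has a unique element $\gamma$ of largest level,
and $\JJ'=\JJ\setminus\{\gamma\}$.

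\stmt{Lemma 3.2} {\it $[A,R]=\bigoplus_{\alpha\in\JJ'}Ad^\alpha$.}

\pf Let $\alpha$ and $\alpha+\delta^{(i)}$ belong to $\JJ$. All indices of smaller
level than $\alpha$ lie in $\JJ'$, so by induction we may assume that
$R_{|\alpha|-1}\subset[A,R]$. For $a\in H(A)$, Lemmas 2.3 and 2.4 provide
$\Phi\in\Omega$ with $\Phi(ad^{\alpha+\delta^{(i)}})\in
F^*ad^\alpha+R_{|\alpha|-1}$. By (2.3), $ad^\alpha\in[A,R]$. The opposite
inclusion is trivial if $\JJ$ is infinite. If $\JJ$ is finite, then
$R=R_{|\gamma|}$ and it follows from (2.1) and (2.2). \eop

In particular $F_1\subsetneq A\subset W$. If $|\JJ|>2$, then $\JJ$ has an element
of level 2, so all indices of level 1 lie in $\JJ'$, and
\begin{equation}
A\DD\subset[A,R]\subset W.\tag{3.1}
\end{equation}
We also note that, for any graded $\DD$-stable subspace $B$ of $A$,
\begin{equation}
B\not\subset F_1\quad\Longrightarrow\quad A\DD(B)=A,\tag{3.2}
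\end{equation}
since $A\DD(B)$ is then a nonzero graded $D$-stable ideal.

\stmt{Lemma 3.3} {\it Assume that $|\JJ|>2$.

i) If $x\in H(R)$ and $[x,A]\subset F_1$, then $x\in A$.

ii) If $U$ is a graded subspace of $R$ with $[W,U]\subset U$ and
$U\not\subset F_1$, then $A\subset U$.}

\pf i) Suppose $x\notin A$. By Lemma 2.1, $k=[x,b]\ne0$ for some $b\in H(A)$, and
$t=bk^{-1}$ satisfies $[x,t]=1$. By (1.1),
$$
a=[x,ta]-\e(x,t)\,t[x,a]\in F_1+F_1t\qquad\text{for all }a\in A.
$$
So $m=\dim_{F_1}A$ is 1 or 2. As $F_1$ is color central, $y\mapsto(y(1),y(t))$
embeds the graded left $F_1$-module $R$ in $A\oplus A$, with the grading of the
second summand shifted. Theorem 2.2 now gives $|\JJ|\,m\le2m$, a contradiction.

ii) Take $n$ minimal with $U\cap R_n\not\subset F_1$, and a homogeneous
$x\in U\cap R_n$ outside $F_1$. Then $[x,A]\subset U\cap R_{n-1}\subset F_1$, so
$x\in A$ by i). Hence $B=U\cap A$ is not contained in $F_1$. It is $\DD$-stable by
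(3.1), and therefore $A=A\DD(B)=[A\DD,B]\subset U$ by (3.2) and (3.1). \eop

We come to the main theorem.

\stmt{Theorem 3.4} {\it Let $A$ and $D$ be as in \S1, and let $W=[A[D],A[D]]$.

i) If $\JJ$ is infinite, then $W=A[D]$.

ii) If $\JJ$ is finite, then
$W=\bigoplus_{\alpha\in\JJ\setminus\{\gamma\}}Ad^\alpha\oplus\DD(A)d^\gamma$.

iii) The Lie color algebra $W/F_1$ is simple if and only if $|\JJ|>2$. The
remaining case $|\JJ|=2$ occurs exactly when $A=F_1[t]/(t^2)$ and
$\DD=F_1\frac d{dt}$, with $t$ and $\frac d{dt}$ odd.}

\pf Lemma 3.1 i), applied to $U=[A,R]+[\DD,R]$, shows that $W=[A,R]+[\DD,R]$.
Since $[d,ad^\alpha]=d(a)d^\alpha$ for $d\in\DD$, the second summand is
$\bigoplus_{\alpha\in\JJ}\DD(A)d^\alpha$. The first is given by Lemma 3.2. This
proves i) and ii).

Assume $|\JJ|>2$. We first check that
\begin{equation}
[[A,W],A]\not\subset F_1.\tag{3.3}
\end{equation}
Choose $\alpha\in\JJ$ of level 2 and a nonzero homogeneous $a\in\DD(A)$. Then
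$ad^\alpha\in W$. By (2.4) and Theorem 2.2, $\Phi(ad^\alpha)\notin A$ for some
$\Phi\in\Omega$. Hence $[b,ad^\alpha]\notin A$ for some $b\in H(A)$, and Lemma
3.3 i) gives (3.3).

Now let $U$ be a graded subspace of $R$ with $[W,U]\subset U$ and
$U\not\subset F_1$. Lemma 3.3 ii) gives $A\subset U$. So $[U,U]$ contains
$[[A,W],A]$ and is not contained in $F_1$. By Lemma 3.1 ii) we may apply Lemma
3.3 ii) to $[U,U]$ as well, and we obtain
\begin{equation}
A\subset[U,U]\subset T(U).\tag{3.4}
\end{equation}
Thus $A\DD\subset[A,R]\subset U$ by (3.1), and consequently
$$
\DD(A)\DD=[\DD,A\DD]\subset[U,U]\subset T(U).
$$
The subalgebra $T(U)$ therefore contains $A\DD(A)\DD$, which is $A\DD$ by (3.2).
So it contains $A$ and $D$, and $W\subset U$. In particular, $W/F_1$ has no
graded ideals other than $0$ and itself. It is nonabelian by (3.4) with $U=W$.
Hence it is simple.

Finally, $|\JJ|=2$ means that $\DD=F_1d$ with $d$ odd. In this case $\ker d=F_1$
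and $d^2=0$, so $0\ne d(A)\subset F_1$. By Lemma 2.1 there is $t\in H(A)$ with
$d(t)=1$. This element is odd, so $t^2=0$. For every $a\in A$ we have
$a-t\,d(a)\in\ker d$. Hence $A=F_1\oplus tF_1=F_1[t]/(t^2)$ and $d=\frac d{dt}$.
By ii), $W=F_1\oplus F_1t\oplus F_1d$. So $[W,W]\subset F_1$, and $W/F_1$ is
abelian. \eop

{\it Remark 3.5}. In [SZZ] the exception is written with $D=F\frac d{dt}$. We
state it in terms of $\DD$ because all nonzero graded subspaces of
$F_1\frac d{dt}$ give the same algebra $A[D]$. Note also that the proof did not
require $U\subset W$. When $|\JJ|>2$, every graded subspace $U$ of $A[D]$ with
$[W,U]\subset U$ either lies in $F_1$ or contains $W$.

\medskip
{\it Example 3.6}. Let $\G=\mathbb Z$ and $\e=1$. Take $A=F[t,t^{-1}]$ with
$\bar t=1$, and $D=Fd$ with $d=t\frac d{dt}$. Every derivation has the form $ad$
with $a\in A$, and it commutes with $d$ only if $a\in F_1$. So $\DD=F_1d$. In
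Lemma 2.3 one can take $\Phi(x)=-t^{-1}[t,x]$, and (2.4) records the leading term
of the finite difference
$$
\Phi(ad^n)=a\big((d+1)^n-d^n\big).
$$
In characteristic 0 we have $F_1=F$ and $W=A[D]$. In characteristic $p>2$ we have
$F_1=F[t^p,t^{-p}]$, and $W$ is spanned by the $t^md^n$ with $0\le n<p-1$ together
with the $t^md^{p-1}$ with $p\nmid m$. In both cases $W/F_1$ is simple in the
graded sense of \S1.

\sect{References}
{\small
\begin{description}
\item[{[H]}] I.N. Herstein, {\it Topics in Ring Theory}, University of Chicago
Press, 1969.

\item[{[J]}] N. Jacobson, {\it Structure of Rings}, Amer. Math. Soc. Colloq.
Publ. {\bf 37}, 1956.

\item[{[M]}] S. Montgomery, Constructing simple Lie superalgebras from
associative graded algebras, {\it J. Algebra}, {\bf 195} (1997), 558--579.

\item[{[P]}] D.S. Passman, Simple Lie color algebras of Witt type,
{\it J. Algebra}, {\bf 208} (1998), 698--721.

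\item[{[SZ]}] Y. Su, K. Zhao, Simple algebras of Weyl type, {\it Science in
China A}, {\bf 44} (2001), 419--426; arXiv:math/0012011.

\item[{[SZZ]}] Y. Su, K. Zhao, L. Zhu, Simple Lie color algebras of Weyl type,
{\it Israel J. Math.}, {\bf 137} (2003), 109--123; arXiv:math/0304075.

\item[{[Z]}] K. Zhao, Simple algebras of Weyl type, II, {\it Proc. Amer. Math.
Soc.}, {\bf 130} (2002), 1323--1332.

\item[{[ZS]}] K. Zhao, Y. Su, Simple Lie color algebras from graded associative
algebras (as cited in [SZZ]).
\end{description}}

\end{document}
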